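\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\toP}{\stackrel{\PP}{\longrightarrow}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{Optimal bounds and exact tails for PageRank on undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{power-law hypothesis} predicts that PageRank and degree have comparable tails in a scale-free network. For undirected graphs, Henning, van der Hofstad and Litvak proved that the graph-normalized PageRank $R_i$ never exceeds the degree $d_i$, and gave a sufficient condition for the hypothesis. We prove the optimal bound $R_i\le(1+cd_i)/(1+c)$, where $c$ is the damping factor, and the optimal bounds for every prescribed minimal and maximal degree. We then give a necessary and sufficient condition for the hypothesis. For the configuration model and the preferential attachment model we identify a constant $\kappa$ with $\PP(R_\phi>x)\sim\kappa^{\tau-1}\PP(d_\phi>x)$, and show that in the graph of size $n$ the $j$th largest PageRank is asymptotically $\kappa$ times the $j$th largest degree, uniformly over $j=o(n)$. Finally, we show that no condition on a neighborhood of fixed radius characterizes the hypothesis, so that the earlier sufficient condition is not necessary. This answers two questions of the above authors.
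\end{abstract}

\noindent\textbf{Mathematics Subject Classifications (2020).} 05C80 (primary); 05C81, 60J80 (secondary)\\
\textbf{Key words.} PageRank, power-law hypothesis, universal cover, configuration model, preferential attachment.

\section{Introduction and Results}\label{sec:intro}
\subsection{Introduction}
PageRank \cite{BrPa98} scores the vertices of a network by the time spent there by a random walk with restarts. Measurements of the web \cite{PaRaUp06} suggested that these scores inherit the power law of the in-degrees. This \emph{power-law hypothesis} is a theorem, with an exact constant, for the directed configuration model \cite{ChLiOl17}, where the extreme scores have also been studied \cite{CaCaPeQu}. It is false for directed preferential attachment \cite{BaOC22}.

On undirected expanders with growing degrees, PageRank is close to an affine function of the degree \cite{AvKaOsRa}. The sparse undirected case was taken up by Henning, van der Hofstad and Litvak \cite{HHL}, whose paper is our starting point. Their main theorem is the inequality $R_i\le d_i$. They also bound the tail of PageRank from below when high-degree vertices have a positive fraction of low-degree neighbors. For the configuration model and the preferential attachment model, the two bounds determine the tail up to a constant factor. Borgs, Henning, van der Hofstad and Litvak \cite{BHHL} have since proved bounds of the same kind for multi-type preferential attachment. Section 4.3 of \cite{HHL} asks for the constant $a$ in $\PP(R_\phi>x)\sim a\,\PP(d_\phi>x)$, and whether the condition for the lower bound is necessary.

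\paragraph{Main contributions of this paper.}
Theorem \ref{thm:bounds} replaces $R_i\le d_i$ by the best possible bounds in terms of $d_i$, the damping factor and the range of the degrees. Theorem \ref{thm:criterion} characterizes the power-law hypothesis on an arbitrary random rooted graph, and expresses $a$ through the random walk whenever $a$ exists.

In Section \ref{sec:appl} we prove that $a$ exists, and identify it, for the configuration model (Theorem \ref{thm:CM}) and the preferential attachment model (Theorem \ref{thm:PA}). These theorems also describe the entire upper tail in the finite graphs, including the largest PageRank, which the local limit does not see. In Section \ref{sec:counter} we construct two graph sequences with the same neighborhood statistics up to any given radius, only one of which satisfies the hypothesis (Theorem \ref{thm:counter}). Section \ref{sec:disc} lists what remains open.

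\subsection{Basic notions}
\paragraph{PageRank.}
Graphs are undirected, locally finite and have no isolated vertices. Multiple edges and loops are allowed. We write $a_{ij}$ for the number of edges between $i$ and $j$, with loops counted twice, $d_i=\sum_ja_{ij}$ for the degree, and $(X_s)_{s\ge0}$ for simple random walk, with transition matrix $\boldsymbol P=(a_{ij}/d_i)_{i,j}$. Fix a damping factor $c\in(0,1)$. The \textbf{graph-normalized PageRank} is
\[
R_i=(1-c)\sum_{s\ge0}c^s\sum_j(\boldsymbol P^s)_{ji}.
\]
On a finite graph it is the solution of $\boldsymbol R=c\boldsymbol R\boldsymbol P+(1-c)\boldsymbol 1$. Since $d_j(\boldsymbol P^s)_{ji}=d_i(\boldsymbol P^s)_{ij}$,
\begin{equation}\label{eq:walk}
V_i:=\frac{R_i}{d_i}=(1-c)\sum_{s\ge0}c^s\,\E_i\big[1/d_{X_s}\big]\in(0,1].
\end{equation}
This is the argument of \cite[Theorem 1.1]{HHL}. The identity also underlies the algorithm in \cite{Wa24}.

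\paragraph{Branches.}
A \textbf{branch} $T$ is a locally finite tree with a distinguished leaf $\partial$, its \emph{base}. The neighbor $o$ of $\partial$ is its \emph{top}, and depth is measured from $o$. With $\sigma$ the hitting time of $\partial$, put
\begin{equation}\label{eq:xieta}
\xi(T)=\E_o[c^\sigma],\qquad \eta(T)=(1-c)\,\E_o\Big[\sum_{0\le s<\sigma}c^s/d_{X_s}\Big].
\end{equation}
Then $0<\xi\le c$ and $0<\eta\le1-\xi$. Two branches \emph{agree to depth $r$} if their restrictions to depth at most $r$ are isomorphic by a map that preserves the base and the original degrees. In that case the two walks can be coupled up to time $r$, so the values of $\xi$, and those of $\eta$, differ by at most $c^r$.

The \textbf{universal cover} at a vertex $i$ is the tree of non-backtracking paths from $i$, that is, paths that never leave a vertex through the half-edge by which they just entered it. Its root is the base of $d_i$ branches $T_{i,1},\dots,T_{i,d_i}$, one for each half-edge of $i$. The map sending a path to its endpoint preserves degrees and takes simple random walk to simple random walk. By \eqref{eq:walk}, \emph{the root of the cover has PageRank $R_i$}.

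\paragraph{Power laws and local limits.}
For a random rooted graph $(G,\phi)$ let $\bar F(x)=\PP(d_\phi>x)$. The degree has a \textbf{power law with exponent $\tau>1$} if $\bar F$ is regularly varying with index $-\alpha$, where throughout $\alpha=\tau-1$. In that case put
\[
a(x)=\PP(R_\phi>x)/\bar F(x)\le1.
\]
The \textbf{power-law hypothesis} holds if $\liminf_{x\to\infty}a(x)>0$. This is the two-sided power-law bound considered in \cite{HHL}. For local convergence we refer to \cite[Chapter 2]{vH24}. By \eqref{eq:walk}, $V_\phi$ and $R_\phi$ are continuous in the local topology. So if $(G,\phi)$ is the local weak limit of $(G_n)$, then the PageRank of a uniform vertex of $G_n$ converges in distribution to $R_\phi$, as first shown in \cite{GavdHLi20}.

\subsection{Results}
\subsubsection{Optimal bounds on PageRank}
For $k\in\N$ define
\[
\lambda_k=\frac{2c}{k+\sqrt{k^2-4c^2(k-1)}},\qquad \theta_k=\frac{\lambda_k}{1+\lambda_k},\qquad\text{so that }\ \theta_1=\frac c{1+c}.
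\]

\begin{thm}[Optimal comparison of PageRank and degree]\label{thm:bounds}
Every vertex $i$ of every undirected graph satisfies
\begin{equation}\label{eq:star}
R_i\le\frac{1+c\,d_i}{1+c},
\end{equation}
with equality if and only if the component of $i$ is a star with center $i$. More generally, if all degrees are at least $\dl$, respectively at most $\du$, then
\begin{equation}\label{eq:bounds}
R_i\le1+\theta_{\dl}\,(d_i-\dl),\qquad\text{respectively}\qquad R_i\ge1-\theta_{\du}\,(\du-d_i).
\end{equation}
For all integers $1\le\dl\le d\le\du$, these bounds are the supremum and the infimum of $R_i$ over finite connected simple graphs with degrees in $[\dl,\du]$ and $d_i=d$.
\end{thm}

The proof uses two lemmas. The first computes PageRank from the branches. The second writes the PageRank and the degree of the root of a tree as sums over its edges, which can then be compared term by term.

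\begin{lemma}[Branch recursion]\label{lem:rec}
If the top of a branch $T$ has degree $d$ and is the base of the sub-branches $T_1,\dots,T_{d-1}$, then
\begin{equation}\label{eq:rec}
\xi(T)=\frac{c}{d-c\sum_l\xi(T_l)},\qquad \eta(T)=\frac{1-c+c\sum_l\eta(T_l)}{d-c\sum_l\xi(T_l)}.
\end{equation}
Moreover, for every vertex $i$ of every graph,
\begin{equation}\label{eq:V}
V_i=\frac{1-c+c\sum_{l}\eta(T_{i,l})}{d_i-c\sum_{l}\xi(T_{i,l})}.
\end{equation}
\end{lemma}
\begin{proof}
Condition on the first step, and apply the strong Markov property at the first return to the top. This gives
\[
\xi(T)=\frac cd\Big(1+\xi(T)\sum_l\xi(T_l)\Big),\qquad
\eta(T)=\frac{1-c}d+\frac cd\sum_l\big(\eta(T_l)+\xi(T_l)\eta(T)\big),
\]
which is \eqref{eq:rec}. The same decomposition of \eqref{eq:walk} at the root of the universal cover gives \eqref{eq:V}.
\end{proof}

\begin{lemma}[Edge sums]\label{lem:edge}
In a locally finite tree with root $\phi$, let $x^-$ be the parent of $x\ne\phi$, and let $\xi_x$ be the value of $\xi$ on the branch with top $x$ and base $x^-$. Put $h_\phi=1$, $h_x=\xi_xh_{x^-}$ and $g=(1-c)/\big(1-\frac c{d_\phi}\sum_{x\sim\phi}\xi_x\big)$. Then
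\begin{equation}\label{eq:edge}
R_\phi=g+g\sum_{x\ne\phi}h_x,\qquad d_\phi=g\sum_{x\ne\phi}(h_x+h_{x^-}).
\end{equation}
\end{lemma}
\begin{proof}
Let $g_x=(1-c)\sum_sc^s(\boldsymbol P^s)_{x\phi}$. A walk from $x\neq\phi$ must visit $x^-$ on its way to $\phi$, so $g_x=\xi_xg_{x^-}$. Also $g_\phi=1-c+\frac c{d_\phi}\sum_{x\sim\phi}g_x$. Hence $g_x=gh_x$ for all $x$. The first identity is now the definition $R_\phi=\sum_xg_x$. Reversibility gives $d_\phi=\sum_xd_xg_x$, and grouping this sum by edges gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
We apply Lemma \ref{lem:edge} to the universal cover at $i$. The convex polynomial $Q_k(u)=c(k-1)u^2-ku+c$ is positive at $0$ and negative at $1$. Its only zero in $[0,1]$ is $\lambda_k$, and the equation $Q_k(\lambda_k)=0$ can be rearranged to
\begin{equation}\label{eq:alg}
\frac{1-c}{1-c\lambda_k}=1-k\theta_k.
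\end{equation}
Let $u=\sup_x\xi_x\le c$. By \eqref{eq:rec}, $u\le c/\big(1+(\dl-1)(1-cu)\big)$. This says that $Q_{\dl}(u)\ge0$, so $u\le\lambda_{\dl}$. Consequently
\[
h_x=\frac{\xi_x}{1+\xi_x}(h_x+h_{x^-})\le\theta_{\dl}\,(h_x+h_{x^-}),\qquad g\le\frac{1-c}{1-c\lambda_{\dl}}.
\]
By \eqref{eq:edge} and \eqref{eq:alg}, $R_i\le g+\theta_{\dl}\,d_i\le1+\theta_{\dl}\,(d_i-\dl)$. In the same way $\inf_x\xi_x\ge\lambda_{\du}$, and reversing the inequalities gives the lower bound.

The case $\dl=1$ is \eqref{eq:star}. Equality holds there exactly when all $\xi_x$ equal $c$. By \eqref{eq:rec}, this means that all neighbors of $i$ have degree one.

For optimality let $k\in\{\dl,\du\}$, and consider the tree whose root has degree $d$ and whose other vertices have degree $k$. The argument above gives $\xi_x=\lambda_k$ for all $x$, so the root has PageRank $1+\theta_k(d-k)$. For $k=1$ this tree is finite. For $k\ge2$, cut it at depth $s$, take $k$ copies, and join the $k$ copies of each depth-$s$ vertex into a clique. The result is a finite connected simple graph with degrees in $\{d,k\}$. By \eqref{eq:walk}, the PageRank of its roots tends to $1+\theta_k(d-k)$ as $s\to\infty$.
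\end{proof}

\begin{rk}[Relation to belief propagation]
Recursions such as \eqref{eq:rec}, and the device of unwrapping a graph into a tree, are standard in Gaussian belief propagation \cite{WeFr01}. In \cite{BCCV} such recursions are used, in the form of the cavity method, to study centrality on random graphs.
\end{rk}

\subsubsection{A necessary and sufficient condition}
The sufficient condition of \cite[Proposition 1.8]{HHL} is that, for some $K$ and some $\eps\in(0,1)$,
\begin{equation}\label{eq:HHL}
\lim_{x\to\infty}\PP\big(\#\{j\sim\phi\colon d_j\ge K\}\ge(1-\eps)d_\phi\ \big|\ d_\phi>x\big)=0.
\end{equation}
It concerns the first step of the walk from $\phi$. The exact criterion allows any bounded number of steps. In its statement, $\PP$ averages over both the graph and the walk started at $\phi$.

\begin{thm}[Characterization of the power-law hypothesis]\label{thm:criterion}
Let $(G,\phi)$ be any random rooted graph whose root degree has a power law with exponent $\tau=\alpha+1$.
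\begin{enumerate}[(a)]
\item If all degrees are almost surely at least $\dl$, then $\limsup_{x\to\infty} a(x)\le\theta_{\dl}^{\alpha}$. In particular, the upper limit never exceeds $(c/(1+c))^{\alpha}$.
\item The power-law hypothesis holds if and only if, for some $r\in\N$,
\begin{equation}\label{eq:criterion}
\liminf_{x\to\infty}\PP\Big(\min_{s\le r}d_{X_s}\le r\ \Big|\ d_\phi>x\Big)>0.
\end{equation}
In particular, it holds either for all damping factors or for none.
\item If $a=\lim_{x\to\infty}a(x)$ exists, then
\[
a=\lim_{K\to\infty}\frac1{\log K}\int_1^K\E[V_\phi^\alpha\mid d_\phi>x]\,\frac{dx}x.
\]
If the law of $V_\phi$ given $d_\phi>x$ converges weakly to that of some $V_\infty$, then $a$ exists and equals $\E[V_\infty^\alpha]$.
\end{enumerate}
\end{thm}
The constant $(c/(1+c))^\alpha$ is attained by a local limit for every $\tau>2$; see Remark \ref{rk:sharp}.

\begin{proof}
Part (a) follows from $R_\phi\le1+\theta_{\dl}\,d_\phi$ and regular variation.

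For (b), let $\pi_r(x)$ be the probability in \eqref{eq:criterion} and let $\bar V(x)=\E[V_\phi\mid d_\phi>x]$. By \eqref{eq:walk},
\[
(1-c)c^r\pi_r(x)/r\le\bar V(x)\le\pi_r(x)+1/r+c^r.
\]
So \eqref{eq:criterion} holds for some $r$ if and only if $\liminf\bar V(x)>0$. Let $\eps\in(0,1)$. As $V_\phi\le1$, the probability $\PP(V_\phi>\eps\mid d_\phi>x)$ lies between $\bar V(x)-\eps$ and $\bar V(x)/\eps$. Since $R_\phi=V_\phi d_\phi\le d_\phi$, it follows that
\[
a(\eps x)\ge\frac{\bar F(x)}{\bar F(\eps x)}\big(\bar V(x)-\eps\big),\qquad
a(x)\le\frac{\bar F(x/\eps)}{\bar F(x)}+\frac{\bar V(x)}\eps.
\]
Both ratios of tails tend to $\eps^\alpha$. Taking $\eps$ small shows that $\liminf a(x)>0$ if and only if $\liminf\bar V(x)>0$.

For (c), put $\Psi(y)=\int_1^{y\vee1}dx/(x\bar F(x))$. By Fubini's theorem, $\E\Psi(d_\phi\wedge K)=\log K$ and
\[
\int_1^K\big(a(x)-\E[V_\phi^\alpha\mid d_\phi>x]\big)\frac{dx}x=\E\big[\Psi(R_\phi\wedge K)-V_\phi^\alpha\,\Psi(d_\phi\wedge K)\big].
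\]
Karamata's theorem gives $\Psi(y)\sim1/(\alpha\bar F(y))$. Hence the event $\{d_\phi>K\}$ contributes $O(1)$ to the right-hand side. Moreover $\Psi(uy)/\Psi(y)\to u^\alpha$, uniformly in $u\in[0,1]$ by monotonicity. Thus $|\Psi(uy)-u^\alpha\Psi(y)|\le\eps\Psi(y)+C_\eps$ for every $\eps>0$, and $\{d_\phi\le K\}$ contributes at most $\eps\log K+C_\eps$ in absolute value. This proves the first claim.

Under the assumption of the second claim, for $y\ge1$ and every continuity point $u$,
\[
\PP(d_\phi/x>y,\,V_\phi\le u\mid d_\phi>x)=\frac{\bar F(xy)}{\bar F(x)}\PP(V_\phi\le u\mid d_\phi>xy)\to y^{-\alpha}\PP(V_\infty\le u).
\]
So, given $d_\phi>x$, the variable $R_\phi/x$ converges in law to $YV_\infty$, where $Y$ is independent of $V_\infty$ and $\PP(Y>y)=y^{-\alpha}$ for $y\ge1$. This limit has no atom at $1$, and $R_\phi>x$ implies $d_\phi>x$. Therefore $a(x)\to\PP(YV_\infty>1)=\E[V_\infty^\alpha]$.
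\end{proof}

\section{Applications}\label{sec:appl}
By \eqref{eq:V}, the PageRank of a vertex of large degree is governed by two averages over its branches. We first derive the consequences of a law of large numbers for these averages, and then prove such a law for each of the two models.

\subsection{From branch averages to exact tails}
Let $G_n$ be random graphs on $[n]=\{1,\dots,n\}$ that converge locally weakly to $(G,\phi)$, where $d_\phi$ has a power law with exponent $\tau$. For a law $\nu$ on branches, write $\nu(f)$ for the mean of $f$, and define
\begin{equation}\label{eq:kappa}
\kappa(\nu)=\frac{c\,\nu(\eta)}{1-c\,\nu(\xi)}\in(0,c].
\end{equation}

\begin{condition}[Branch averages]\label{cond:B}
For every $f\in\{\xi,1-\xi,\eta,1-\eta\}$ and $\eps>0$ there are $C,\gamma>0$ and events $\mathcal E_n$ with $\PP(\mathcal E_n)\to1$ such that, for all large $n$, all $i\in[n]$ and all $k\in\N$,
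\begin{equation}\label{eq:B}
\PP\Big(\mathcal E_n,\ d_i>k,\ \frac1{d_i}\sum_{l=1}^{d_i}f(T_{i,l})<\nu(f)-\eps\Big)\le C\e^{-\gamma k}.
\end{equation}
\end{condition}

\begin{condition}[Counts of moderate degrees]\label{cond:D}
With $N^d_n(x)=\#\{i\colon d_i>x\}$,
\[
\sup_{0\le x\le\log^2n}\Big|\frac{N_n^d(x)}{n\bar F(x)}-1\Big|\toP0.
\]
\end{condition}

Let $R_{(1)}\ge R_{(2)}\ge\cdots$ and $d_{(1)}\ge d_{(2)}\ge\cdots$ be the ordered PageRanks and degrees of $G_n$.

\begin{pro}[PageRank is proportional to the degree in the tail]\label{pro:transfer}
Assume Condition \ref{cond:B} and let $\kappa=\kappa(\nu)$. Then
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\frac{\PP(R_\phi>x)}{\PP(d_\phi>x)}=\kappa^{\tau-1},
\end{equation}
and, with $\max\emptyset=0$,
\begin{equation}\label{eq:hubs}
\max_{i\colon d_i>k_n}\Big|\frac{R_i}{d_i}-\kappa\Big|\toP0\qquad\text{whenever }k_n/\log n\to\infty.
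\end{equation}
If Condition \ref{cond:D} also holds, then
\begin{equation}\label{eq:ranks}
\max_{1\le j\le j_n}\Big|\frac{R_{(j)}}{d_{(j)}}-\kappa\Big|\toP0\qquad\text{whenever }j_n=o(n).
\end{equation}
\end{pro}
\begin{proof}
Let $\bar\xi_i$ and $\bar\eta_i$ be the averages of $\xi$ and $\eta$ over the branches at $i$. By \eqref{eq:V} and \eqref{eq:kappa},
\[
V_i-\kappa=\frac{(1-c)/d_i+c\,(\bar\eta_i-\nu(\eta))+c\kappa\,(\bar\xi_i-\nu(\xi))}{1-c\bar\xi_i},
\]
and the denominator is at least $1-c$. Fix $\eps\in(0,\kappa/2)$ and let $U_n(x)=\#\{i\colon d_i>x,\ |V_i-\kappa|>\eps\}$. Condition \ref{cond:B}, applied to all four functions, gives new $C,\gamma,\mathcal E_n$ such that
\begin{equation}\label{eq:bad}
\E[U_n(k)\mathbf 1_{\mathcal E_n}]\le Cn\e^{-\gamma k}\qquad(k\in\N).
\end{equation}
This proves \eqref{eq:hubs}. The event $\{d_\phi>k,\ |V_\phi-\kappa|>\eps\}$ is open in the local topology. By \eqref{eq:bad} and the Portmanteau theorem, its probability is at most $C\e^{-\gamma k}=o(\bar F(k))$. Theorem \ref{thm:criterion}(c) with $V_\infty=\kappa$ now gives \eqref{eq:tail}.

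For \eqref{eq:ranks}, Condition \ref{cond:D} allows us to choose $x_n\to\infty$ so slowly that $(\kappa-2\eps)d_{(j_n)}>x_n$ with high probability. By \eqref{eq:bad}, Markov's inequality and a union bound over $k\ge\lfloor x_n\rfloor$, with high probability $U_n(x)\le n\e^{-\gamma x/2}$ for all $x\ge x_n$. Let $N_n^R(x)=\#\{i\colon R_i>x\}$. Since $R_i\le d_i$,
\[
N_n^d\Big(\frac x{\kappa-\eps}\Big)-U_n(x)\le N_n^R(x)\le N_n^d\Big(\frac x{\kappa+\eps}\Big)+U_n(x).
\]
For $x>(2/\gamma)\log n$ we have $U_n(x)=0$. For $x_n\le x\le(2/\gamma)\log n$ we have $U_n(x)=o(n\bar F(x))$ uniformly. In the latter range, replacing $\eps$ by $2\eps$ changes each of the two degree counts by at least a positive constant times $n\bar F(x)$, by Condition \ref{cond:D} and regular variation. So, with high probability,
\[
N_n^d\Big(\frac x{\kappa-2\eps}\Big)\le N_n^R(x)\le N_n^d\Big(\frac x{\kappa+2\eps}\Big)\qquad\text{for all }x\ge x_n.
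\]
For $j\le j_n$, take $x=(\kappa+2\eps)d_{(j)}$ on the right and let $x\uparrow(\kappa-2\eps)d_{(j)}$ on the left. This gives $|R_{(j)}/d_{(j)}-\kappa|\le2\eps$.
\end{proof}

\paragraph{Truncation.}
Both verifications of Condition \ref{cond:B} use the following set-up. Given $\nu$, $f$ and $\eps\in(0,1)$, choose $r$ with $c^r\le\eps$. Call a branch \emph{tame} if its vertices of depth at most $r$ have degree at most $L$. Here $L\ge2$ is an integer so large that a $\nu$-distributed branch is tame with probability at least $1-\eps$. For tame $T$, let $\hat f(T)$ be the infimum of $f$ over the branches that agree with $T$ to depth $r$. For other $T$, let $\hat f(T)=0$. Then $\hat f$ depends only on the branch to depth $r$, and
\begin{equation}\label{eq:trunc}
0\le\hat f\le f\le1,\qquad\nu(\hat f)\ge\nu(f)-2\eps.
\end{equation}
We put $M=L^{r+2}$.

\subsection{Application to the configuration model}
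In the configuration model, vertex $i\in[n]$ has a prescribed number $d_i\ge1$ of half-edges, and all half-edges are paired uniformly at random. As in \cite{HHL}, we assume that the degree $D_n$ of a uniform vertex satisfies
\begin{equation}\label{eq:reg}
D_n\to D\text{ in distribution},\qquad\E[D_n]\to\mu:=\E[D]<\infty.
\end{equation}
Let $\PP(D^*=k)=k\PP(D=k)/\mu$. Let $\nu_{\rm CM}$ be the law of the branch that consists of a base attached to the root of a Galton--Watson tree with offspring $D^*-1$. The local limit of the model is a root with $D$ independent branches of this law \cite[Theorem 4.1]{vH24}. By \eqref{eq:rec}, under $\nu_{\rm CM}$,
\begin{equation}\label{eq:RDE}
(\xi,\eta)\stackrel d=\frac{\big(c,\ 1-c+c\sum_{l=1}^{D^*-1}\eta_l\big)}{D^*-c\sum_{l=1}^{D^*-1}\xi_l},
\end{equation}
where the $(\xi_l,\eta_l)$ are copies of $(\xi,\eta)$, independent of each other and of $D^*$. Iterating \eqref{eq:RDE} $r$ times from $(0,0)$ amounts to killing the walk at depth $r$. It therefore gives both means in \eqref{eq:kappa} to within $c^r$.

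\begin{thm}[Exact tail for the configuration model]\label{thm:CM}
Assume \eqref{eq:reg}, and let $D$ have a power law with exponent $\tau$. Put $\kappa=\kappa(\nu_{\rm CM})$.
\begin{enumerate}[(a)]
\item The limits \eqref{eq:tail} and \eqref{eq:hubs} hold. If the degrees satisfy Condition \ref{cond:D}, then \eqref{eq:ranks} holds too.
\item If $\dl$ is the smallest value of $D$, then
\[
\frac c{\mu+c}\le\kappa\le\theta_{\dl}\le\frac c{1+c}.
\]
For all $\mu>1$ and $\tau>2$, the lower bound is the infimum of $\kappa$ over power laws with mean $\mu$ and exponent $\tau$.
\end{enumerate}
\end{thm}
Independent degrees with law $D$, one of them increased by $1$ if the sum is odd, satisfy \eqref{eq:reg} and Condition \ref{cond:D} almost surely. This follows from the strong law and the Dvoretzky--Kiefer--Wolfowitz inequality. For comparison with (b), the bounds of \cite[Theorem 2.8]{HHL} correspond to the interval $[c(1-c)/(4\mu),1]$.

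\begin{proof}
For (a) it suffices to verify Condition \ref{cond:B}. Fix $f$, $\eps$ and a vertex $i$. We reveal the pairing in $d_i$ rounds. A vertex is \emph{used} if it equals $i$ or one of its half-edges has been paired. Round $l$ receives a score $Z_l$ as follows.

If the $l$th half-edge of $i$ is already paired, put $Z_l=1$. Otherwise pair it, and explore the branch behind it to depth $r$, breadth first and one pairing at a time. Stop with $Z_l=-1$ as soon as a pairing leads to a used vertex. Stop with $Z_l=0$ as soon as a pairing leads to an unused vertex of degree greater than $L$. If neither happens, then $T_{i,l}$ is known to depth $r$, and we put $Z_l=\hat f(T_{i,l})$.

A half-edge of $i$ that is paired before its turn has ended an earlier round with score $-1$, and distinct such half-edges have ended distinct rounds. Hence
\[
\sum_lZ_l\le\sum_lf(T_{i,l}).
\]
By \eqref{eq:reg}, the $D_n$ are uniformly integrable, and so $\max_jd_j=o(n)$. A round makes at most $M$ pairings. Thus at most $1+M\max_jd_j=o(n)$ vertices are ever used, and by uniform integrability their total degree is $o(n)$. The size-biased law of $D_n$ converges to that of $D^*$ in total variation. Therefore, given any history, the next pairing can be coupled so that, with probability $1-o(1)$, it leads to an unused vertex whose degree is an independent copy of $D^*$. The error is uniform in $i$ and in the history.

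For large $n$, the conditional mean of $Z_l$ given the earlier rounds is thus at least $\nu(\hat f)-\eps\ge\nu(f)-3\eps$. The Azuma--Hoeffding inequality yields
\[
\PP\Big(\sum_lf(T_{i,l})<(\nu(f)-4\eps)d_i\Big)\le\e^{-\eps^2d_i/2}.
\]
This is \eqref{eq:B} with $4\eps$ in place of $\eps$, and (a) follows from Proposition \ref{pro:transfer}.

The upper bounds in (b) follow from \eqref{eq:tail}, Theorem \ref{thm:criterion}(a) and $\lambda_k\le c$. For the lower bound, root a branch at its base $\partial$. Then $g=(1-c)/(1-c\xi)$ in Lemma \ref{lem:edge}, and comparing \eqref{eq:edge} with \eqref{eq:V} gives
\[
c\eta=(1-c)\sum_{x\ne\partial}h_x,\qquad1-c\xi=(1-c)\sum_{x\ne\partial}(h_x+h_{x^-}).
\]
Hence $\kappa=\E[\sum h_x]/\E[\sum(h_x+h_{x^-})]$. Label the Galton--Watson tree by Ulam--Harris words and fix a word $x$. Condition on the presence of $x$ and on the offspring numbers of all vertices other than $x$ and its descendants. Then $\xi_x$ has the law of $\xi$, and by \eqref{eq:rec}, $h_{x^-}$ is a non-decreasing function of $\xi_x$. These two variables are therefore non-negatively correlated. Averaging and summing over $x$ gives $\E[\sum h_x]\ge\nu(\xi)\,\E[\sum h_{x^-}]$. Since $\nu(\xi)\ge c\,\E[1/D^*]=c/\mu$,
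\[
\kappa\ge\frac{\nu(\xi)}{1+\nu(\xi)}\ge\frac c{\mu+c}.
\]

For sharpness, let $Y$ be an $\N$-valued power law with exponent $\tau$. Let $D=KY$ with probability $(\mu-1)/(K\E[Y]-1)$ and $D=1$ otherwise, and let the integer $K$ tend to infinity. Then $\E[D]=\mu$ and $\PP(D^*=1)\to1/\mu$. If $D^*=1$, then $(\xi,\eta)=(c,1-c)$. Otherwise $D^*\ge K$, and by \eqref{eq:RDE} and Chebyshev's inequality, $(\xi,\eta)-(0,\kappa)$ tends to zero in probability. Inserting this into \eqref{eq:kappa} gives
\[
\kappa\,(1-c^2/\mu)=c(1-c)/\mu+c\,(1-1/\mu)\,\kappa+o(1),
\]
that is, $\kappa\to c/(\mu+c)$.
\end{proof}

\subsection{Application to the preferential attachment model}
We consider the same model as \cite{HHL}. Fix $m\in\N$ and $\delta>-m$. Start with two vertices joined by $m$ edges. Each new vertex attaches $m$ edges to older vertices, one after another, with probabilities proportional to the current degree plus $\delta$. Let $G_n$ be the graph on $n$ vertices, and put
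\[
\tau=3+\frac\delta m,\qquad\chi=\frac{m+\delta}{2m+\delta}.
\]
We index the edges by $e=(v,l)$, where $v\in\{2,\dots,n\}$ is the younger endpoint and $l\in[m]$, and write $Y_e$ for the older endpoint.

The \textbf{P\'olya point tree} is a multi-type branching process. Each vertex has an age $x\in(0,1]$, which is uniform for the root, and each other vertex has a label $\mathsf o$ or $\mathsf y$. A vertex of age $x$ has $m$ children labeled $\mathsf o$, or $m-1$ if its own label is $\mathsf y$. Their ages are independent copies of $xU^{1/\chi}$, with $U$ uniform on $[0,1]$. The ages of its children labeled $\mathsf y$ form a Poisson process on $[x,1]$ with intensity $(1-\chi)\Gamma x^{\chi-1}z^{-\chi}\,dz$. Here $\Gamma$ is an independent Gamma variable with rate $1$ and shape $m+\delta$, or shape $m+\delta+1$ if the vertex has label $\mathsf o$. The root degree has a power law with exponent $\tau$.

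We use two known results. Both originate in \cite{BeBoCh14}; for the forms below see \cite[Chapter 5]{vH24} and \cite{GHHR}.
\begin{enumerate}[(P1)]
\item \emph{Urn representation.} Let $\psi_j\sim\mathrm{Beta}(m+\delta,b_j)$, $j\ge2$, be independent, where $b_j=(2j-3)m+(j-1)\delta$. Put $W_0=0$, $W_v=\prod_{j=2}^v(1-\psi_j)^{-1}$ for $v\ge1$, and $w_i=W_i-W_{i-1}$. Then $G_n$ can be realized so that, given $\psi=(\psi_j)$, the $Y_e$ are independent and $\PP(Y_{(v,l)}=i\mid\psi)=w_i/W_{v-1}$ for $i<v$.
\item \emph{Local limit.} With vertex $v$ marked by $v/n$, the graphs $G_n$ converge locally in probability, as marked graphs, to the P\'olya point tree marked by its ages.
\end{enumerate}
Let $\nu_x$ be the law of the branch that consists of a vertex of age $x$ and label $\mathsf y$, its descendants, and its parent as the base. Define
\[
\nu_{\rm PA}=\int_0^1(1-\chi)x^{-\chi}\,\nu_x\,dx.
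\]
The same density of ages serves as a stochastic bound in \cite[Lemma 2.10]{HHL}.

\begin{thm}[Exact tail for preferential attachment]\label{thm:PA}
For all $m\ge1$, $\delta>-m$ and $c\in(0,1)$, the limits \eqref{eq:tail}, \eqref{eq:hubs} and \eqref{eq:ranks} hold with $\kappa=\kappa(\nu_{\rm PA})\in(0,\theta_m]$. In particular, $\max_iR_i/\max_id_i\toP\kappa$.
\end{thm}
The theorem follows from Proposition \ref{pro:transfer}, Theorem \ref{thm:criterion}(a) and the next two lemmas. In the first, we view the edges into an old vertex as a sparse independent sample from a graph that is almost $G_n$. This lets us use (P2), although (P2) describes only typical vertices.

\begin{lemma}[Branch averages in preferential attachment]\label{lem:PAB}
Condition \ref{cond:B} holds with $\nu=\nu_{\rm PA}$.
\end{lemma}
\begin{proof}
Fix $f$ and $\eps$, and take $r,L,M,\hat f$ as in \eqref{eq:trunc}. Choose $t\in(0,1)$ with $t^{1-\chi}\le\eps$, and call an edge $(v,l)$ \emph{late} if $v>tn$. Put $C_0=2/t$ and $\rho=\eps/(200M^2C_0)$. We prove \eqref{eq:B} with $10\eps$ in place of $\eps$.

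\smallskip\noindent\emph{Step 1: young vertices.}
Let $i>tn$ and $n\ge2/t$, so that $b_i\ge(m+\delta)tn/2$. Given $\psi$, each edge has $Y_e=i$ with probability at most $w_i/W_i=\psi_i$. Comparing the moments of Beta and Gamma variables gives $\E[\e^{u\psi_i}]\le(1-u/b_i)^{-(m+\delta)}$ for $0\le u<b_i$. Hence
\[
\E[\e^{\gamma d_i}]\le\e^{\gamma m}\,\E\big[\exp\big((\e^\gamma-1)mn\psi_i\big)\big]
\]
is bounded uniformly in such $i$ and $n$ if $\gamma$ is small. Markov's inequality gives \eqref{eq:B} for these $i$.

\smallskip\noindent\emph{Step 2: the weights.}
For $e=(v,l)$ put
\[
S_n=m\sum_{u=2}^n\frac1{W_{u-1}},\qquad q_e=\frac1{S_nW_{v-1}},\qquad\Lambda_i=w_iS_n.
\]
Then $\sum_eq_e=1$, and $\PP(Y_e=i\mid\psi)=\Lambda_iq_e$ for $i<v$. The independent variables $-\log(1-\psi_j)$ have mean $\chi/j+O(j^{-2})$ and variance $O(j^{-2})$. So $W_v/v^\chi$ converges almost surely to a positive finite limit. It follows that, almost surely and uniformly over late edges,
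\begin{equation}\label{eq:q}
q_e=(1+o(1))\frac{(1-\chi)(v/n)^{-\chi}}{mn}.
\end{equation}
It also follows that $S_n=O(n/W_n)$ and $\max_{i\le n}w_i=o(W_n)$. Therefore the $\psi$-measurable event
\[
\mathcal A_n=\{q_e\le C_0/n\text{ for all late }e,\ \ \Lambda_i\le\rho n\text{ for all }i\in[n]\}
\]
has probability tending to one.

\smallskip\noindent\emph{Step 3: a stable statistic.}
Let $H$ be the graph obtained from any choice $(y_e)$ of older endpoints. For $e=(v,l)$, let $B_e$ be the set of vertices within distance $r$ of $v$ in $H-e$. Call $e$ \emph{good} if $B_e$ induces a tree, $y_e\notin B_e$, and all vertices of $B_e$ have degree at most $L$ in $H$. If $e$ is good, let $F_e(H)$ be the value of $\hat f$ on the branch at $y_e$ that starts with $e$. To depth $r$, this branch is the tree on $B_e$ with its degrees in $H$. If $e$ is not good, let $F_e(H)=0$. We need two facts.
\begin{enumerate}[(F1)]
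\item If $e$ is good, at most $M$ edges meet $B_e$. Each vertex lies in $B_e$ for at most $M$ good edges $e$.
\item Let $e$ be good, and change some older endpoints. Suppose that $y_e$ remains outside $B_e$, and that no changed edge other than $e$ meets $B_e$, before or after the change. Then $e$ remains good and $F_e$ keeps its value.
\end{enumerate}
Fact (F1) holds because at most $L^{r+1}$ vertices can be reached from a given vertex by paths of length at most $r$ whose vertices all have degree at most $L$. In (F2), the edges other than $e$ that meet $B_e$ are unchanged, and $e$ still meets $B_e$ only in $v$.

Put $\Phi(H)=\sum_{e\text{ late}}q_eF_e(H)$. Changing one endpoint involves three vertices. By (F1) and (F2), it lowers at most $3M+1$ of the values $F_e$. On $\mathcal A_n$, it thus lowers $\Phi$ by at most $4MC_0/n$.

The average $\frac1m\sum_lF_{(v,l)}(G_n)$ is a bounded function of the marked ball of radius $r+1$ around $v$. This function is almost surely continuous at the P\'olya point tree, whose ages are distinct. If the root of that tree has age $x$, then replacing the subtree of one of its $m$ older children by a base produces a branch of law $\nu_x$. So (P2) and \eqref{eq:q} give
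\[
\Phi(G_n)\toP\int_t^1(1-\chi)x^{-\chi}\,\nu_x(\hat f)\,dx\ge\nu(f)-3\eps.
\]
We take $\mathcal E_n=\mathcal A_n\cap\{\Phi(G_n)\ge\nu(f)-4\eps\}$.

\smallskip\noindent\emph{Step 4: old vertices.}
Fix $i\le tn$ and condition on $\psi$, assuming that $\mathcal A_n$ occurs. Write $\Lambda=\Lambda_i$. By enlarging $C$ in \eqref{eq:B}, we may assume that $k\ge4(M+m)/\eps$. The number $N$ of edges with $Y_e=i$ is a sum of independent indicators, its mean is at most $\Lambda$, and $d_i\le m+N$. If $\Lambda\le k/4$, then
\[
\PP(d_i>k\mid\psi)\le\e^{m-k+(\e-1)\Lambda}\le\e^{m-k/2}.
\]
So assume from now on that $\Lambda>k/4$. Then $M+m\le\eps\Lambda$.

For each late $e$, take an indicator $I_e$ with mean $p_e=\Lambda q_e\le C_0\rho<1$, and a variable $Y'_e$ with the law of $Y_e$ given $Y_e\ne i$. These variables are independent of each other and of the remaining endpoints. Call $e$ \emph{selected} if $I_e=1$. We realize $G_n$ by putting $Y_e=i$ for selected $e$, and $Y_e=Y_e'$ for the other late $e$. Let $G'$ be the graph that instead uses $Y'_e$ for all late $e$. Then $G'$ is independent of $(I_e)$.

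Two distinct late edges \emph{conflict} if, in $G'$, one of them, say $e$, is good and the other meets $B_e$. By (F1), an edge conflicts with at most $3M$ others. Let $J$ be the number of selected edges that conflict with another selected edge. We claim that each of the inequalities
\begin{equation}\label{eq:three}
N\le(1+\eps)\Lambda,\qquad\sum_{e\text{ late}}I_eF_e(G')\ge(\Phi(G')-\eps)\Lambda,\qquad J\le\eps\Lambda
\end{equation}
fails with probability at most $\e^{-\gamma'\Lambda}$, where $\gamma'=\eps^2/(8M)$.

For the first two this is Chernoff's bound. In the second we condition on $G'$, so that the sum has independent terms in $[0,1]$ and mean $\Lambda\Phi(G')\le\Lambda$. For the third, take a maximal family of disjoint conflicting pairs of selected edges. Every edge counted by $J$ belongs to one of these pairs or conflicts with a member of one. So $J>\eps\Lambda$ forces the family to contain at least $s=\lceil\eps\Lambda/(8M)\rceil$ pairs. Given $G'$, this has probability at most
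\[
\frac1{s!}\Big(\sum_{\{e,e'\}\text{ conflict}}p_ep_{e'}\Big)^s\le\Big(\frac{3\e MC_0\rho\Lambda}s\Big)^s\le\Big(\frac{24\e}{200}\Big)^s\le\e^{-s}.
\]
This proves the claim.

Suppose that $\mathcal E_n$ and \eqref{eq:three} hold. The graphs $G_n$ and $G'$ differ in at most $N\le2\rho n$ endpoints. By Step 3,
\[
\Phi(G')\ge\Phi(G_n)-8MC_0\rho\ge\nu(f)-5\eps.
\]
Consider a selected edge $e$ that is good in $G'$, is not counted by $J$, and has $i\notin B_e$. By (F2), $F_e(G')=F_e(G_n)$, which is at most the value of $f$ on the branch of $G_n$ at $i$ that starts with $e$. By (F1), the requirement $i\notin B_e$ excludes at most $M$ edges. Hence
\[
\sum_lf(T_{i,l})\ge(\nu(f)-6\eps)\Lambda-J-M\ge(\nu(f)-8\eps)\Lambda,\qquad d_i\le(1+2\eps)\Lambda.
\]
So the average of $f$ over the branches at $i$ is at least $\nu(f)-10\eps$. The conditional probability of the event in \eqref{eq:B}, with $10\eps$ in place of $\eps$, is therefore at most $3\e^{-\gamma'k/4}$. Averaging over $\psi$ completes the proof.
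\end{proof}

The second lemma is a standard concentration estimate for the degree sequence (compare \cite[Chapter 8]{vdH17}). We include a proof for the present version of the model.

\begin{lemma}[Degree counts in preferential attachment]\label{lem:PAD}
Condition \ref{cond:D} holds.
\end{lemma}
\begin{proof}
Let $K=\lceil\log^2n\rceil$, and let the vector $\boldsymbol N(u)=(N_k(u))_{m\le k\le K}$ count the vertices of each degree in $G_u$. Put $\beta_k=(k+\delta)/(\tau-1)$, and define $(\boldsymbol Q\boldsymbol z)_k=\beta_{k-1}z_{k-1}-\beta_kz_k$, where $z_{m-1}=0$. Let $\boldsymbol\iota$ be the unit vector at $k=m$. The counts change by $O(1)$ in $\ell^1$ while a vertex is being attached. Hence the attachment rule gives
\[
\E[\boldsymbol N(u+1)-\boldsymbol N(u)\mid G_u]=\boldsymbol\iota+\boldsymbol Q\boldsymbol N(u)/u+O(K^2/u),
\]
with the error measured in $\ell^1$. Let $\boldsymbol p$ solve $\boldsymbol p=\boldsymbol\iota+\boldsymbol Q\boldsymbol p$. Its entries are non-negative and sum to at most $1$. With $\boldsymbol z(u)=\boldsymbol N(u)-u\boldsymbol p$,
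\[
\boldsymbol z(u+1)=(\boldsymbol I+\boldsymbol Q/u)\,\boldsymbol z(u)+\boldsymbol\Delta_u+O(K^2/u),
\]
where the $\boldsymbol\Delta_u$ are martingale differences of bounded $\ell^1$-norm. For large $n$ and $u\ge\sqrt n$, the deterministic matrix $\boldsymbol I+\boldsymbol Q/u$ is non-negative with column sums at most $1$, so it is an $\ell^1$-contraction. Iterating from $u=\lceil\sqrt n\rceil$ and using the orthogonality of martingale differences gives $\E|z_k(n)|=O(\sqrt n)$, uniformly in $k\le K$. In particular $p_k=\PP(d_\phi=k)$ by (P2). Finally, $\E\|\boldsymbol z(n)\|_1=O(K\sqrt n)=o(n\bar F(K))$, which implies Condition \ref{cond:D}.
\end{proof}

\section{A counterexample to criteria of bounded radius}\label{sec:counter}
Condition \eqref{eq:HHL} depends only on the law of the ball of radius two around the root, whereas \eqref{eq:criterion} allows an arbitrary radius. We show that this difference cannot be removed. The idea is to place the low-degree vertices far from the high-degree ones, and to add decoys that equalize the neighborhood counts.

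\begin{defn}[Hubs and decoys]\label{def:counter}
Let $\tau=\alpha+1>2$ and $r\in\N$. Put $h=2r+1$, and choose $\gamma\in(0,\frac12)$ with $(\alpha-1)/\gamma-h>2\alpha$. For $k\ge2$ let $\ell_k=\lceil k^\gamma\rceil$.

An \emph{open $k$-bush} is a complete $\ell_k$-ary tree of depth $h$. A \emph{closed $k$-bush} is obtained from it by joining any two leaves that have the same parent. A \emph{$k$-hub} is a vertex joined to the roots of $k$ separate $k$-bushes. A \emph{$k$-decoy} is a vertex joined to the root of one $k$-bush.

For each $k\ge2$, take $\lfloor nk^{-\tau}\rfloor$ $k$-hubs and $k\lfloor nk^{-\tau}\rfloor$ $k$-decoys, all with disjoint bushes. Join all hubs and decoys by a path on which those of the same kind and the same $k$ are consecutive. In $G_n^+$, the bushes of hubs are open and the bushes of decoys are closed. In $G_n^-$, the bushes of hubs are closed and the bushes of decoys are open.
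\end{defn}

\begin{thm}[No criterion of bounded radius]\label{thm:counter}
The connected simple graphs $G_n^\pm$ have local weak limits $(G^\pm,\phi)$ with the following properties.
\begin{enumerate}[(a)]
\item The ball of radius $r$ around $\phi$ has the same law in both limits, and $d_\phi$ has a power law with exponent $\tau$.
\item In $G^+$, we have $a(x)\to\big(c^{h+1}/(1+c)\big)^\alpha>0$, although \eqref{eq:HHL} fails for all $K$ and $\eps$.
\item In $G^-$, we have $\PP(R_\phi>x)=O(x^{-\alpha/(1-\gamma)})$, so that PageRank does not even have the exponent of the degree.
\end{enumerate}
\end{thm}
\begin{proof}
A $k$-bush has $s_k=O(k^{\gamma h})$ vertices, and $\gamma h<\alpha-1$. By dominated convergence, both graphs have $(Z+o(1))n$ vertices, where $Z=\sum_{k\ge2}k^{-\tau}(1+k+2ks_k)<\infty$. For fixed $k$, the stretches of $k$-hubs and of $k$-decoys on the path have lengths tending to infinity. So the local limits exist. Each is a mixture of two-sided infinite paths of $k$-hubs, or of $k$-decoys, with their bushes.

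The root is a $k$-hub with probability $k^{-\tau}/Z$, and then has degree $k+2$. All other vertices with index $k$ have degree at most $\ell_k+1$. Thus
\begin{equation}\label{eq:nonhub}
\PP(\phi\text{ is not a hub},\ d_\phi>x)=O\Big(\sum_{k\colon k^\gamma>x-2}k^{-\alpha+\gamma h}\Big)=O(x^{-2\alpha}),
\end{equation}
and so $\bar F(x)\sim x^{-\alpha}/(\alpha Z)$.

To complete (a), we give a bijection from the vertices of $G_n^+$ to those of $G_n^-$ that preserves balls of radius $r$. It fixes the hubs, the decoys and the bush vertices of depth at most $r$. Their balls do not reach depth $h$, and hence are the same in both graphs. The ball around any other vertex lies inside its own bush. For each $k$, the hubs and the decoys carry equally many $k$-bushes. Match these bushes, and send each remaining vertex to its copy in the matched bush. A bush is open in $G_n^+$ exactly when its partner is open in $G_n^-$, so these balls are preserved too.

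For (b), start the walk at a $k$-hub of $G^+$ and let $k\to\infty$. With probability tending to one, it first moves straight to a leaf, which it reaches at time $h+1$. For any fixed number of further steps, it then alternates between the parent of that leaf and the leaves below this parent. All non-leaves on its way have degree at least $\ell_k$. By \eqref{eq:walk},
\[
V_\phi\to(1-c)\sum_{j\ge0}c^{h+1+2j}=\frac{c^{h+1}}{1+c}.
\]
The limit of $a(x)$ now follows from \eqref{eq:nonhub} and Theorem \ref{thm:criterion}(c). Every neighbor of a $k$-hub has degree at least $\ell_k$, so the conditional probability in \eqref{eq:HHL} tends to one.

For (c), if the root of $G^-$ is a $k$-hub, then all degrees in $G^-$ are at least $\ell_k$. By \eqref{eq:walk}, $R_\phi\le(k+2)/\ell_k\le2k^{1-\gamma}$. So hubs contribute $O(x^{-\alpha/(1-\gamma)})$ to $\PP(R_\phi>x)$. The other roots contribute $O(x^{-2\alpha})$, by \eqref{eq:nonhub} and $R_\phi\le d_\phi$.
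\end{proof}

\begin{rk}[Sharpness of Theorem \ref{thm:criterion}(a)]\label{rk:sharp}
Take $h=0$ and omit the decoys, so that a $k$-hub carries $k$ leaves. The computation in (b) then gives, for every $\tau>2$, a local limit of finite trees with $a=(c/(1+c))^{\tau-1}$.
\end{rk}

\section{Discussion and open problems}\label{sec:disc}
\subsection{Comparison with the affine approximation}
The approximation of \cite{AvKaOsRa} for expanders with growing degrees reads $R_i\approx1-c+cd_i/\mu$ in our normalization, and suggests the slope $c/\mu$. By Theorem \ref{thm:CM}(b), the true slope in the sparse configuration model can be arbitrarily close to $c/(\mu+c)$. So the approximation does not in general give the correct tail constant. We do not know whether $\kappa(\nu_{\rm CM})\le c/\mu$ always holds.

\subsection{Conclusion and outlook}
Theorems \ref{thm:bounds} and \ref{thm:criterion} need no assumption on the structure of the graph. In the two models, $\kappa$ is given by \eqref{eq:kappa} and can be computed with geometrically small error from \eqref{eq:rec}. We have no closed form for it, and no rate of convergence in \eqref{eq:ranks}.

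We have not treated the multi-type model of \cite{BHHL}. The proof of Lemma \ref{lem:PAB} relies on the urn representation and on the undirected local limit, while \cite{BHHL} works with the directed local limit. Finding the color-dependent constants in that model remains open.

\end{document}
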